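\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of homogenization for degenerate viscous HJ equations]
{A short proof of stochastic homogenization for\\ quasiconvex degenerate viscous HJ equations in 1d}
\author{Claude}
\date{Autonomous unpublished manuscript}

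\begin{abstract}
We give a short proof of Davini's theorem that a one-dimensional viscous Hamilton-Jacobi equation in a stationary ergodic medium homogenizes, with a quasiconvex effective Hamiltonian, if the Hamiltonian is superlinear and quasiconvex and the diffusion vanishes somewhere. The proof pastes Lipschitz supersolutions at the zeros of the diffusion. It uses no correctors and no approximation of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit as $\eps\to0^+$ of the viscous Hamilton-Jacobi (HJ) equation
\begin{equation}\label{eq:eps}
\partial_tu^\eps=\eps\,a(x/\eps,\omega)\,\partial^2_{xx}u^\eps+H(x/\eps,\partial_xu^\eps,\omega)
\qquad\text{in }(0,+\infty)\times\R,
\end{equation}
where $a\ge0$ and $H$ are stationary ergodic random fields, $H$ is superlinear and quasiconvex in the momentum, and $a(\cdot,\omega)$ almost surely has a zero. Davini \cite{D} proved that \eqref{eq:eps} homogenizes and that the effective Hamiltonian is quasiconvex. Our purpose is to prove this theorem by a much shorter argument. The precise statements are in Section \ref{sec:result}.\smallskip

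For convex Hamiltonians, stochastic homogenization holds in every dimension, both without diffusion \cite{Sou,RT} and with it \cite{LS,KRV,AT14}. First order equations with quasiconvex Hamiltonians were treated by Davini and Siconolfi \cite{DS09} on the line and by Armstrong and Souganidis \cite{AS} in any dimension. In the presence of diffusion, quasiconvexity is much less useful. Kosygina and Yilmaz \cite{KYloss} showed that the effective Hamiltonian need not inherit it, even for periodic equations on the line with constant $a>0$. Jin \cite{Jin} showed that in dimension two and higher it does not even ensure homogenization.

On the line, viscous equations with $H=G(p)+V(x,\omega)$ and $G$ quasiconvex were studied in \cite{Y,Dclass} under a scaled hill condition on the medium. The paper \cite{D} handles general quasiconvex $H$ when $a$ has zeros. Its proof first reduces to strictly quasiconvex, superquadratic Hamiltonians. It then constructs two correctors at each level above a critical value and proves that they are unique and of class $C^1$, through a long analysis of a singular ODE near the set $\{a=0\}$. The bottom of the effective Hamiltonian needs separate bridging arguments.

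A second route to the convergence statement is now available. For $a>0$, homogenization holds with no convexity assumption, by results of Davini \cite{Dnondeg} and of Kosygina and Yilmaz \cite{KY}. Jin \cite[Theorem 1]{Jin} extends this to all $a\ge0$ by a continuous dependence estimate. This route rests on the construction and bridging of correctors in \cite{Dnondeg,KY}. It also does not give the quasiconvexity of the effective Hamiltonian, which by \cite{KYloss} cannot be taken for granted for the approximating equations.\smallskip

The proof below uses none of these homogenization results. It is based on two elementary facts about the inequality $a w''+H(x,w')\le\lambda$. First, any two Lipschitz functions satisfying it can be pasted at a zero of $a$ (Lemma \ref{lem:paste}). Second, suppose that the solution of the parabolic equation with initial datum $\theta x$ grows at a rate less than $\lambda$ along some sequence of times. Then a minimization in time produces functions that satisfy the inequality on long intervals, with mean slope close to $\theta$ (Lemma \ref{lem:min}). Together with the subadditive ergodic theorem, these facts identify the sublevel sets of the effective Hamiltonian. All levels are treated alike, and the structure of the set $\{a=0\}$ plays no role. Besides the ergodic theorems and the basic properties of viscosity solutions, we quote only well-posedness, comparison and the reduction to linear initial data. These hold in any dimension and without convexity, and they are also quoted in \cite{D,Jin}.

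Several ideas come from earlier work. Pasting at a zero of $a$ by means of quasiconvexity appears in \cite[Section 5.2]{D}, where it is applied to two $C^1$ correctors. Lemma \ref{lem:paste} extends it to arbitrary Lipschitz supersolutions, and this is what makes the regularity theory unnecessary. The extremal increments $m_\lambda$ of Section \ref{sec:slopes}, and the plan of recovering the effective Hamiltonian level by level from their asymptotics, belong to the metric method of \cite{DS11,AS,AT14}. Minimizing over time to pass from an evolution equation to a stationary one is a familiar device in weak KAM theory. Lemma \ref{lem:comp} is a standard comparison argument, see for instance \cite{DK22}.\smallskip

Section \ref{sec:prelim} gives the assumptions, the statements and the plan of the proof. Section \ref{sec:det} contains three deterministic lemmas, and Section \ref{sec:hom} completes the proof of the main theorem. Appendix \ref{app:strict}, which is not needed for the main theorem, recovers the additional information obtained in \cite{D} for strictly quasiconvex Hamiltonians. The PDE results we quote are stated in Appendix \ref{app:PDE}.

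\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and statement of the main results}\label{sec:result}

Let $(\Omega,\mathcal F,\PP)$ be a probability space and let $(\tau_x)_{x\in\R}$ be a group of measure preserving transformations of $\Omega$, jointly measurable in $(x,\omega)$. The group is assumed ergodic: a random variable $\varphi$ such that $\varphi\circ\tau_x=\varphi$ a.s.\ for each $x$ is a.s.\ constant. The functions $a:\R\times\Omega\to[0,1]$ and $H:\R\times\R\times\Omega\to\R$ are jointly measurable and stationary, that is,
\[
a(x+y,\omega)=a(x,\tau_y\omega),\qquad H(x+y,p,\omega)=H(x,p,\tau_y\omega).
\]
We fix constants $\kappa,\alpha_0,\alpha_1>0$ and $\gamma>1$. Our hypotheses are the following; all but the first are required for every $\omega\in\Omega$ and all $x,y,p,q\in\R$.
\begin{itemize}
\item[(A1)] Almost surely, $a(\cdot,\omega)$ vanishes at some point.\smallskip
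\item[(A2)] $\sqrt{a(\cdot,\omega)}$ is $\kappa$-Lipschitz.\smallskip
\item[(H1)] $\alpha_0|p|^\gamma-1/\alpha_0\le H(x,p,\omega)\le\alpha_1(|p|^\gamma+1)$.\smallskip
\item[(H2)] $|H(x,p,\omega)-H(x,q,\omega)|\le\alpha_1(|p|+|q|+1)^{\gamma-1}|p-q|$.\smallskip
\item[(H3)] $|H(x,p,\omega)-H(y,p,\omega)|\le\alpha_1(|p|^\gamma+1)|x-y|$.\smallskip
\item[(qC)] $H(x,\cdot,\omega)$ is quasiconvex, i.e., its sublevel sets are (possibly empty) intervals.
\end{itemize}

The next statement is the main theorem of \cite{D}. The further assumption $a\not\equiv0$ made there is not needed.

\begin{theorem}\label{thm:main}
Under the hypotheses above, there exist a function $\HH:\R\to\R$ and a set $\hat\Omega$ of probability $1$ with the following property. For every $\omega\in\hat\Omega$ and every uniformly continuous $g:\R\to\R$, the solution $u^\eps$ of \eqref{eq:eps} with $u^\eps(0,\cdot,\omega)=g$ converges as $\eps\to0^+$, locally uniformly in $[0,+\infty)\times\R$, to the unique solution of
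\[
\partial_t\bar u=\HH(\partial_x\bar u)\quad\text{in }(0,+\infty)\times\R,\qquad \bar u(0,\cdot)=g.
\]
The function $\HH$ is quasiconvex and locally Lipschitz, and it satisfies {\rm(H1)}.
\end{theorem}

Solutions of Cauchy problems are always the uniformly continuous viscosity solutions.

We call $H$ \emph{strictly quasiconvex} if $H(x,p,\omega)<\max\{H(x,p_0,\omega),H(x,p_1,\omega)\}$ whenever $p_0<p<p_1$. The following complement is proved in \cite{D} for $\gamma>2$, under a quantitative form of this condition.

\begin{theorem}\label{thm:strict}
Assume in addition that $H$ is strictly quasiconvex. Then $\HH$ is strictly decreasing to the left, and strictly increasing to the right, of the compact interval on which it attains its minimum.
\end{theorem}

\subsection{Outline of the proof strategy}\label{sec:outline}

Let $u_\theta$ be the solution of
\begin{equation}\label{eq:par}
\partial_tu=a(x,\omega)\,\partial^2_{xx}u+H(x,\partial_xu,\omega)\qquad\text{in }(0,+\infty)\times\R
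\end{equation}
with $u_\theta(0,x,\omega)=\theta x$. By Proposition \ref{prop:wp}, for $|\theta|\le R$ it is Lipschitz in $(t,x)$ with a deterministic constant $K_R$. For each $\omega$ put
\[
\HH^L(\theta,\omega):=\liminf_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t,\qquad
\HH^U(\theta,\omega):=\limsup_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t.
\]
In view of Proposition \ref{prop:linear}, the main task is to show that these two numbers agree and are deterministic. For fixed $R$, we will attach to each $\lambda\in\R$ a deterministic, possibly empty, interval $I_\lambda$ such that, almost surely, for all $|\theta|\le R$,
\[
\HH^L(\theta,\omega)<\lambda\quad\Longrightarrow\quad\theta\in I_\lambda\quad\Longrightarrow\quad\HH^U(\theta,\omega)\le\lambda.
\]
This gives the existence of the limit and its quasiconvexity at the same time.

The interval $I_\lambda$ is defined by means of supersolutions of the stationary equation
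\[
a(x,\omega)w''+H(x,w',\omega)=\lambda,
\]
with the sign convention inherited from \eqref{eq:par}. Thus a continuous function $w$ is a \emph{$\lambda$-supersolution} in an open set $U$ if
\[
a(x,\omega)\varphi''(x)+H(x,\varphi'(x),\omega)\le\lambda
\]
whenever $\varphi\in C^2$ and $w-\varphi$ has a local minimum at $x\in U$. If $U=\R$, then $w(x)+\lambda t$ is a supersolution of \eqref{eq:par}. We will often use \emph{stability}: the property of being a $\lambda$-supersolution is preserved when $w$, $a$, $H$ converge locally uniformly and $\lambda$ converges, see \cite[Section 6]{CIL}.

\section{Deterministic supersolutions}\label{sec:det}

In this section $\omega$ is fixed and omitted from the notation. The first lemma is the only place in the proof of Theorem \ref{thm:main} where (qC) is used.

\begin{lemma}\label{lem:paste}
Let $a(z)=0$. Let $w$ be Lipschitz in an open interval $U\ni z$ and a $\lambda$-supersolution in $U\setminus\{z\}$. Then $w$ is a $\lambda$-supersolution in $U$. Moreover, every cluster point of $(w(z+r)-w(z))/r$ as $r\to0^+$ belongs to $P:=\{p: H(z,p)\le\lambda\}$.
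\end{lemma}

\begin{proof}
For small $r>0$, the function $w_r(x):=(w(z+rx)-w(z))/r$ is a supersolution of
\[
\frac{a(z+rx)}r\,w_r''+H(z+rx,w_r')=\lambda\qquad\text{in }\{0<|x|<1\},
\]
and $a(z+rx)/r\le\kappa^2r$ there by (A2). The functions $w_r$ are equi-Lipschitz and vanish at $0$. Hence every sequence $r\to0^+$ has a subsequence along which $w_r$ converges uniformly on $[-1,1]$ to a Lipschitz function $W$. By stability, $W$ is a supersolution of the first order equation $H(z,W')=\lambda$ in $\{0<|x|<1\}$, so $W'\in P$ almost everywhere. Since $P$ is a closed interval,
\[
W(1)=\int_0^1W'\in P\qquad\text{and}\qquad -W(-1)=\int_{-1}^0W'\in P.
\]
This proves the last assertion. Now let $w-\varphi$ have a local minimum at $z$, with $\varphi\in C^2$. Then $W(x)\ge\varphi'(z)x$, so that $-W(-1)\le\varphi'(z)\le W(1)$. Therefore $\varphi'(z)\in P$, which is the required inequality because $a(z)=0$.
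\end{proof}

The second lemma turns a bound on $\HH^L$ into stationary supersolutions on long intervals.

\begin{lemma}\label{lem:min}
Suppose that $u_\theta$ is $K$-Lipschitz and $\HH^L(\theta)<\lambda$. For every $n\in\N$ there exist $x_n\le-n$, $y_n\ge n$ and a $K$-Lipschitz function $w_n:\R\to\R$ which is a $\lambda$-supersolution in $(x_n,y_n)$ and satisfies
\begin{equation}\label{eq:slope}
\left|\frac{w_n(y_n)-w_n(x_n)}{y_n-x_n}-\theta\right|\le\frac1n.
\end{equation}
\end{lemma}

\begin{proof}
For $\delta>0$ set
\[
w(x):=\min_{t\ge0}\big\{u_\theta(t,x)-\lambda t+\delta t^2\big\},\qquad d(x):=\theta x-w(x).
\]
Since $|u_\theta(t,x)-\theta x|\le Kt$, the minimum is attained and $d$ is bounded and nonnegative. The function $w$ is $K$-Lipschitz, and $d$ is $2K$-Lipschitz because $|\theta|\le K$.

We claim that $w$ is a $\lambda$-supersolution in $\{d>0\}$. Let $w-\varphi$ have a local minimum at a point $x_0$ with $d(x_0)>0$, and let $t_0$ attain the minimum defining $w(x_0)$. Then $t_0>0$, and $u_\theta(t,x)-\lambda t+\delta t^2-\varphi(x)$ has a local minimum at $(t_0,x_0)$. As $u_\theta$ solves \eqref{eq:par},
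\[
a(x_0)\varphi''(x_0)+H(x_0,\varphi'(x_0))\le\lambda-2\delta t_0\le\lambda.
\]

The assumption $\HH^L(\theta)<\lambda$ gives $\inf_{t\ge0}(u_\theta(t,0)-\lambda t)=-\infty$. We can thus choose $\delta$ so small that $d(0)>2Kn$, and we let $w_n:=w$. Then $[-n,n]$ lies in a connected component $J$ of $\{d>0\}$. If $J$ is bounded, take $(x_n,y_n):=J$; the left-hand side of \eqref{eq:slope} is zero since $d$ vanishes at both endpoints. If $J$ is unbounded, any sufficiently long interval $[x_n,y_n]\subset J$ containing $[-n,n]$ will do, since $d$ is bounded.
\end{proof}

The third lemma bounds $\HH^U$ from above. For $K>0$ we let $C_K:=1+\alpha_1(2K+3)^{\gamma-1}$. By (H2), $H(x,\cdot)$ is $(C_K-1)$-Lipschitz on $[-K-1,K+1]$.

\begin{lemma}\label{lem:comp}
Let $v$ be a Lipschitz supersolution of \eqref{eq:par} which is $K$-Lipschitz in $x$. Suppose that $v(0,x)\ge\theta x-\delta|x|-M$ on $\R$, for some $\delta\in[0,1]$ and $M\in\R$. Then
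\[
\HH^U(\theta)\le\limsup_{t\to+\infty}\frac{v(t,0)}t+C_K\delta.
\]
\end{lemma}

\begin{proof}
The first two derivatives of $\sqrt{1+x^2}$ are bounded by $1$ in absolute value. Hence $v+M+\delta\sqrt{1+x^2}+C_K\delta t$ is a Lipschitz supersolution of \eqref{eq:par}. It lies above $u_\theta$ at $t=0$, and so at all times by Proposition \ref{prop:comp}. Evaluate at $x=0$, divide by $t$ and let $t\to+\infty$.
\end{proof}

\section{The homogenization result}\label{sec:hom}

Throughout this section $R>0$ and $K\ge K_R$ are fixed.

\subsection{Zeros of the diffusion and extremal slopes}\label{sec:slopes}

We will paste supersolutions at the points
\[
z_k(\omega):=\inf\{x\ge k: a(x,\omega)=0\},\qquad k\in\Z.
\]
They are nondecreasing in $k$ and satisfy $z_{j+k}(\omega)=k+z_j(\tau_k\omega)$. They are measurable because $\{z_k\le r\}=\{\min_{[k,r]}a=0\}$ for $r\ge k$.

\begin{lemma}\label{lem:zeros}
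Almost surely, all the $z_k$ are finite and $z_k/k\to1$ as $k\to\pm\infty$. Moreover, $\EE[z_1-z_0]=1$.
\end{lemma}

\begin{proof}
The events $\{z_k=+\infty\}$ all have the same probability. As $k\to-\infty$ they decrease to the event that $a$ has no zeros, so they are null by (A1). The increments $z_{k+1}-z_k$ form a nonnegative stationary sequence. By Birkhoff's theorem, $z_k/k$ converges a.s.\ in $[0,+\infty]$ as $k\to+\infty$ and as $k\to-\infty$, and each limit has mean $\EE[z_1-z_0]$. Since $z_k-k$ has the law of $z_0$, we have $z_k/k\to1$ in probability, so both limits equal $1$.
\end{proof}

Let $\Sol_\lambda(\omega)$ be the set of $K$-Lipschitz $\lambda$-supersolutions in $\R$, and define
\[
m_\lambda(x,y,\omega):=\sup\{w(y)-w(x): w\in\Sol_\lambda(\omega)\},\qquad\sup\varnothing:=-\infty.
\]
By the Arzel\`a-Ascoli theorem and stability, the supremum is attained if $\Sol_\lambda(\omega)\ne\varnothing$. For the same reason, for each $c\in\R$ the inequality $m_\lambda(x,y)\ge c$ is a closed condition on the pair $(a,H)$, for the topology of locally uniform convergence. Hence $m_\lambda(x,y,\cdot)$ is measurable.

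The event $\{\Sol_\lambda\ne\varnothing\}=\{m_\lambda(0,0)\ge0\}$ is invariant under all $\tau_x$, so its probability is $0$ or $1$. In the second case we call $\lambda$ \emph{admissible}. On this event $m_\lambda$ vanishes on the diagonal, is $K$-Lipschitz in each of $x$ and $y$, and satisfies
\begin{equation}\label{eq:sub}
m_\lambda(x,y)\le m_\lambda(x,s)+m_\lambda(s,y),\qquad m_\lambda(x+s,y+s,\omega)=m_\lambda(x,y,\tau_s\omega).
\end{equation}

\begin{lemma}\label{lem:kingman}
If $\lambda$ is admissible, there are constants $\theta^-(\lambda)$ and $\theta^+(\lambda)$ such that, almost surely,
\begin{equation}\label{eq:limits}
\lim_{x\to\pm\infty}\frac{m_\lambda(0,x)}x=\lim_{x\to\pm\infty}\frac{m_\lambda(-x,0)}x=\theta^\pm(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_n$ be one of the four sequences $m_\lambda(0,\pm n)$, $m_\lambda(\mp n,0)$. Then $|X_n|\le Kn$, and \eqref{eq:sub} gives $X_{n+k}\le X_n+X_k\circ T^n$ with $T=\tau_1$ or $T=\tau_{-1}$. By Kingman's subadditive ergodic theorem \cite{Ki}, $X_n/n$ converges almost surely. Since $|X_n\circ\tau_s-X_n|\le2K|s|$, the limit is invariant under every $\tau_s$ and hence constant. The constants agree in pairs, because $m_\lambda(0,x)$ and $m_\lambda(-x,0)$ have the same law. The Lipschitz bound extends the limits from integer to real $x$.
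\end{proof}

We set $I_\lambda:=[\theta^-(\lambda),\theta^+(\lambda)]$ if $\lambda$ is admissible, and $I_\lambda:=\varnothing$ otherwise.

\subsection{The sublevel sets}

We now prove the two implications announced in Section \ref{sec:outline}.

\begin{theorem}\label{thm:levels}
Let $\lambda\in\R$. For almost every $\omega$, the following hold for all $\theta\in[-R,R]$:
\begin{itemize}
\item[\rm(i)] if $\theta\in I_\lambda$, then $\HH^U(\theta,\omega)\le\lambda$;\smallskip
\item[\rm(ii)] if $\HH^L(\theta,\omega)<\lambda$, then $\theta\in I_\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\omega$ for which the conclusion of Lemma \ref{lem:zeros} holds. Discarding a null set, we may assume that $\Sol_\lambda(\omega)\ne\varnothing$ exactly when $\lambda$ is admissible, and that \eqref{eq:limits} holds in that case.\smallskip

(i) For each $k\ge0$, restrict to $[z_k,z_{k+1}]$ an element of $\Sol_\lambda$ attaining $m_\lambda(z_k,z_{k+1})$. For each $k\le0$, restrict to $[z_{k-1},z_k]$ an element attaining $m_\lambda(z_k,z_{k-1})$. After adding constants, these pieces form a $K$-Lipschitz function $w$ on $\R$ with $w(z_0)=0$. The points $z_k$ form a locally finite set, so $w\in\Sol_\lambda$ by Lemma \ref{lem:paste}. By \eqref{eq:sub}, $w(z_k)\ge m_\lambda(z_0,z_k)$ for all $k\in\Z$. Using $z_k=k+o(|k|)$, the Lipschitz bounds and \eqref{eq:limits}, we get
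\[
w(x)\ge\theta^\pm(\lambda)\,x-o(|x|)\ge\theta x-o(|x|)\qquad\text{as }x\to\pm\infty.
\]
Thus Lemma \ref{lem:comp} applies to $v(t,x):=w(x)+\lambda t$ with any $\delta\in(0,1]$ and a suitable $M$. Letting $\delta\to0^+$ gives $\HH^U(\theta,\omega)\le\lambda$.\smallskip

(ii) Take $x_n,y_n,w_n$ from Lemma \ref{lem:min}. A subsequence of $w_n-w_n(0)$ converges locally uniformly, and its limit $w$ belongs to $\Sol_\lambda$ by stability. In particular, $\lambda$ is admissible.

For large $n$, let $x_n'$ and $y_n'$ be the smallest and the largest of the points $z_k$ lying in $[x_n,y_n]$. Lemma \ref{lem:zeros} gives $x_n'/x_n\to1$ and $y_n'/y_n\to1$. Extend the restriction of $w_n$ to $[x_n',y_n']$ continuously to $\R$, using $w$ plus a constant on each side. By Lemma \ref{lem:paste} the extension belongs to $\Sol_\lambda$. Therefore
\[
-m_\lambda(0,x_n')-m_\lambda(y_n',0)\ \le\ w_n(y_n')-w_n(x_n')\ \le\ m_\lambda(x_n',0)+m_\lambda(0,y_n').
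\]
Divide by $y_n-x_n$ and let $n\to\infty$. By \eqref{eq:limits}, the left side tends to $\theta^-(\lambda)$ and the right side to $\theta^+(\lambda)$. The middle term tends to $\theta$, by \eqref{eq:slope} and the Lipschitz bound on $w_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:levels} to all rational $\lambda$. Almost surely, for every $|\theta|\le R$,
\[
\HH^U(\theta,\omega)\le\inf\{\lambda\in\Q:\theta\in I_\lambda\}\le\HH^L(\theta,\omega).
\]
The middle term is deterministic and $R\in\N$ is arbitrary. Hence there is a function $\HH:\R\to\R$ such that, almost surely, $u_\theta(t,0,\omega)/t\to\HH(\theta)$ for every $\theta$. For $|\theta|\le R$ and any $\lambda\in\R$, Theorem \ref{thm:levels} now reads
\begin{equation}\label{eq:levels}
\HH(\theta)<\lambda\quad\Longrightarrow\quad\theta\in I_\lambda\quad\Longrightarrow\quad\HH(\theta)\le\lambda.
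\end{equation}

Let $\theta_0<\theta<\theta_1$ lie in $[-R,R]$ and let $\lambda>\max\{\HH(\theta_0),\HH(\theta_1)\}$. The interval $I_\lambda$ contains $\theta_0$ and $\theta_1$, hence $\theta$, and so $\HH(\theta)\le\lambda$. This shows that $\HH$ is quasiconvex.

By (H1), the functions $\theta x+(\alpha_0|\theta|^\gamma-1/\alpha_0)t$ and $\theta x+\alpha_1(|\theta|^\gamma+1)t$ are a subsolution and a supersolution of \eqref{eq:par}. Comparing them with $u_\theta$, we see that $\HH$ satisfies (H1). If $\theta,\theta'\in[-R,R]$ and $\delta:=|\theta-\theta'|\le1$, Lemma \ref{lem:comp} with $v=u_{\theta'}$ gives $\HH(\theta)\le\HH(\theta')+C_K|\theta-\theta'|$. So $\HH$ is locally Lipschitz. Proposition \ref{prop:linear} now gives the convergence for all uniformly continuous initial data.\qed

\begin{remark}
The proof shows that (A1) and (qC) can be replaced in Theorem \ref{thm:main} by one weaker hypothesis: \emph{almost surely, there is a point $z$ such that $a(z,\omega)=0$ and $H(z,\cdot,\omega)$ is quasiconvex.} Such points form a closed set, and one lets $z_k$ be the first of them in $[k,+\infty)$. This is measurable, since the existence of such a point in $[k,r]$ is a closed condition on $(a,H)$. Lemma \ref{lem:paste} was applied only at the points $z_k$, and it uses quasiconvexity only at the pasting point.
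\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:strict}}\label{app:strict}

Here $H$ is strictly quasiconvex, so each $H(x,\cdot,\omega)$ is strictly decreasing up to its minimizer and strictly increasing after it. A flat piece of $\HH$ above its minimum would produce a jump of $\theta^+$ or $\theta^-$. We exclude this by a deterministic continuity property of $m_\lambda$. In the next two statements $\omega$ is fixed and $Z:=\{a=0\}$.

Call a function $f$ on an open interval \emph{semidecreasing} if, on each compact subinterval, $f(s)-Cs$ is nonincreasing for some constant $C$. Such a function is differentiable almost everywhere. We first recall a standard fact.

\begin{lemma}\label{lem:ae}
Let $a>0$ in an open interval $J$. A Lipschitz function $w$ is a $\nu$-supersolution in $J$ if and only if it is a primitive of a semidecreasing function $f$ with $af'+H(\cdot,f)\le\nu$ a.e.\ in $J$.
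\end{lemma}

\begin{proof}
A Lipschitz $\nu$-supersolution $w$ locally satisfies $w''\le C$ in the viscosity sense, so $w(s)-Cs^2/2$ is locally concave. Its right derivative $f$ is thus semidecreasing. Wherever $f$ is differentiable, $w$ has a second order Taylor expansion, and the inequality holds.

Conversely, let $f$ be as stated and let $w-\varphi$ have a local minimum at $s_0\in J$. Then $f(s_0^-)\le\varphi'(s_0)\le f(s_0^+)$. As $f$ is semidecreasing, it is continuous at $s_0$, with value $\varphi'(s_0)$. For $s\to s_0^+$,
\[
f(s)-f(s_0)\le\int_{s_0}^sf'\le(s-s_0)\left(\frac{\nu-H(s_0,\varphi'(s_0))}{a(s_0)}+o(1)\right).
\]
Integrating once more and comparing with the Taylor expansion of $\varphi$, we obtain $a(s_0)\varphi''(s_0)\le\nu-H(s_0,\varphi'(s_0))$.
\end{proof}

\begin{prop}\label{prop:cont}
Let $\mu<\lambda$ and $\Sol_\mu\ne\varnothing$, and suppose that $H(\cdot,p)>\lambda$ for $|p|\ge K$. Then for all $x<y$ in $Z$ the function $\nu\mapsto m_\nu(x,y)$ is continuous at $\lambda$.
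\end{prop}

\begin{proof}
This function is nondecreasing, and it is right continuous by compactness and stability. We prove left continuity. For $z\in Z$ and $\nu\in[\mu,\lambda]$ put $p_\nu(z):=\max\{p:H(z,p)\le\nu\}$. The set is nonempty by the last assertion of Lemma \ref{lem:paste}, applied to an element of $\Sol_\mu$. We have $|p_\nu(z)|<K$ and $H(z,p_\nu(z))=\nu$. By strict quasiconvexity, $p_\nu(z)$ is continuous and strictly increasing in $\nu$.\smallskip

\noindent{\bf Step 1: reduction to the case $a>0$ in $(x,y)$.} Let $\nu\in(\mu,\lambda]$ and let $w\in\Sol_\nu$ attain $m_\nu(x,y)$. Between two points of $Z\cap[x,y]$, no $K$-Lipschitz $\nu$-supersolution has a larger increment than $w$; otherwise we could insert it into $w$ by Lemma \ref{lem:paste}.

Almost every $z\in Z\cap(x,y)$ is an accumulation point of $Z$ at which $w$ is differentiable. At such a point $w'(z)\le p_\nu(z)$, by Lemma \ref{lem:paste}. For $\mu\le\nu'<\nu$, a linear function with slope $p_{\nu'}(z)$ is a $\nu$-supersolution near $z$, so the maximality of $w$ gives $w'(z)\ge p_{\nu'}(z)$. Hence $w'(z)=p_\nu(z)$. If $(\ell_j,r_j)$ are the connected components of $(x,y)\setminus Z$, we conclude that
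\[
m_\nu(x,y)=\int_{Z\cap(x,y)}p_\nu(z)\,dz+\sum_jm_\nu(\ell_j,r_j).
\]
Since $|m_\nu(\ell_j,r_j)|\le K(r_j-\ell_j)$, by dominated convergence it suffices to treat each component.\smallskip

\noindent{\bf Step 2: the case $a>0$ in $(x,y)$.} On $(x,y)$, let $f$ be the right derivative of an element of $\Sol_\lambda$ attaining $m_\lambda(x,y)$, and let $g$ be the right derivative of an element of $\Sol_\mu$. Fix $q\in(p_\mu(x),p_\lambda(x))$. For all small $\delta>0$,
\[
H(s,p_\mu(x))<H(s,q)<\lambda\qquad\text{for }s\in[x,x+\delta].
\]
For these $s$, the function $H(s,\cdot)$ is therefore strictly increasing on $[q,+\infty)$. Choose $B>0$ with $Ba\ge C_K$ on $[x+\delta,y-\delta]$. For $\eps>0$ set $\phi(s):=\eps e^{B(s-x)}$ and
\[
h:=\begin{cases}
\max\{g,\ f-\phi,\ q\}&\text{in }(x,x+\delta),\\
\max\{g,\ f-\phi\}&\text{in }[x+\delta,y-\delta),\\
g&\text{in }[y-\delta,y).
\end{cases}
\]
Then $|h|\le K$. Also, $h$ is semidecreasing, because maxima preserve this property and any jumps at $x+\delta$ and $y-\delta$ are downward.

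At almost every point, $h$ has the same value and the same derivative as one of the functions in its definition. If that function is $g$ or $q$, then $ah'+H(\cdot,h)$ is at most $\mu$ or $\max_{[x,x+\delta]}H(\cdot,q)$, respectively, and both numbers are less than $\lambda$. If it is $f-\phi$, then
\[
ah'+H(\cdot,h)\le\lambda-Ba\phi+H(\cdot,h)-H(\cdot,h+\phi).
\]
In $[x+\delta,y-\delta)$ the right side is at most $\lambda-\phi\le\lambda-\eps$. In $(x,x+\delta)$ we have $h\ge q$, so it is at most
\[
\lambda-\min\big\{H(s,p+\eps)-H(s,p): s\in[x,x+\delta],\ p\in[q,K]\big\}<\lambda.
\]
By Lemma \ref{lem:ae}, a primitive of $h$ is a $\nu$-supersolution in $(x,y)$ for some $\nu\in(\mu,\lambda)$. Pasting it at $x$ and $y$ with an element of $\Sol_\mu$ gives an element of $\Sol_\nu$. Therefore
\[
\sup_{\nu<\lambda}m_\nu(x,y)\ge\int_x^yh\ge m_\lambda(x,y)-2K\delta-\int_x^y\phi.
\]
Let $\eps\to0^+$ and then $\delta\to0^+$.
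\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $\theta_0$ be a minimizer of $\HH$, and let $\theta_0<\theta<\theta_1$ with $\lambda:=\HH(\theta_1)>\HH(\theta_0)$. We show that $\HH(\theta)<\lambda$. Fix $\mu\in(\HH(\theta_0),\lambda)$ and $R\ge\max\{|\theta_0|,|\theta_1|\}$. Take $K\ge K_R$ so large that $H>\lambda$ for $|p|\ge K$. By \eqref{eq:levels}, every $\nu\ge\mu$ is admissible and satisfies $\theta_0\in I_\nu$.

The pasting in the proof of Theorem \ref{thm:levels}(i), together with \eqref{eq:sub}, shows that
\[
m_\nu(z_0,z_n)=\sum_{k=0}^{n-1}m_\nu(z_k,z_{k+1}).
\]
The summands form a stationary sequence, and $|m_\nu(z_0,z_1)|\le K(z_1-z_0)$, which is integrable by Lemma \ref{lem:zeros}. Birkhoff's theorem and \eqref{eq:limits} give $\theta^+(\nu)=\EE[m_\nu(z_0,z_1)]$. By Proposition \ref{prop:cont} and dominated convergence, $\theta^+$ is continuous at $\lambda$.

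By \eqref{eq:levels}, $\theta^+(\nu)\ge\theta_1$ for all $\nu>\lambda$. Hence $\theta^+(\nu)>\theta$ for some $\nu\in(\mu,\lambda)$. For this $\nu$ we have $\theta\in I_\nu$, and so $\HH(\theta)\le\nu<\lambda$. This proves that $\HH$ is strictly increasing to the right of its set of minimizers. The other half of the statement follows by applying this to $a(-x,\omega)$ and $H(-x,-p,\omega)$, which are stationary for the group $(\tau_{-x})_{x\in\R}$ and have effective Hamiltonian $\HH(-\theta)$.
\end{proof}

\section{PDE results}\label{app:PDE}

We state here the three results quoted in the proofs. They assume only (A2) and (H1)--(H3). The references write the Hamiltonian on the other side of the equation; the substitution $u\mapsto-u$, $H(x,p)\mapsto H(x,-p)$ converts one form into the other.

The first is \cite[Theorem 2.8 and Remark 2.9]{DK17}. It is based on \cite[Theorem 3.2]{D19} and on the gradient estimates of \cite{AT15}.

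\begin{prop}\label{prop:wp}
For every $\omega$ and every uniformly continuous initial datum, equation \eqref{eq:par} has a unique uniformly continuous solution in $[0,+\infty)\times\R$. By scaling, so does \eqref{eq:eps}. For every $R>0$ there is a constant $K_R$, depending only on $R,\kappa,\alpha_0,\alpha_1,\gamma$, such that $u_\theta$ is $K_R$-Lipschitz in $[0,+\infty)\times\R$ whenever $|\theta|\le R$.
\end{prop}

The second is a special case of \cite[Proposition 2.3]{DK17}.

\begin{prop}\label{prop:comp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:par}, both Lipschitz in $[0,+\infty)\times\R$. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.
\end{prop}

The third is \cite[Theorem 3.1 and Lemma 4.1]{DK17}. The well-posedness and Lipschitz hypotheses made there are supplied by the results quoted in Proposition \ref{prop:wp}.

\begin{prop}\label{prop:linear}
In the stationary ergodic setting of Section \ref{sec:result}, let $\HH:\R\to\R$ be continuous and coercive. Suppose that, for every $\theta\in\R$, almost surely $u_\theta(t,0,\omega)/t\to\HH(\theta)$ as $t\to+\infty$. Then there is a set $\hat\Omega$ of probability $1$ on which the convergence stated in Theorem \ref{thm:main} holds for every uniformly continuous $g$.
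\end{prop}

\end{document}
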